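\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\jj}{\vec{\jmath}}
\newcommand{\oeq}{\omega_{\rm Eq}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{{\rm Id}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
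\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\step}[1]{\par\smallskip\noindent$\blacktriangleright$ \textsc{#1}}

\title{Quasi-periodic traveling electron layers through null coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franzoi and Roulley proved that, for most widths of a flat strip in phase space, the periodic one dimensional Vlasov-Poisson system has small, linearly stable, quasi-periodic traveling electron layers near that strip. We give a short and self-contained proof of their theorem. The electric field solves one quasilinear Klein-Gordon equation, whose linearization in null coordinates is exactly a constant coefficient wave operator plus a potential. A single quadratic iteration then corrects the solution, the coordinates and the Floquet reduction together. The argument needs no pseudo-differential calculus, no tame estimates and no symplectic geometry, and the layers it produces are $C^\infty$.
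\end{abstract}

\tableofcontents

\section{Introduction}

An electron layer is a solution of the Vlasov-Poisson system which is constant inside a strip of the phase space and zero outside. It was shown in \cite{FR26} that the boundaries of such a strip can oscillate forever with any given finite number of independent frequencies. This paper contains a second, much shorter proof of that fact. We begin with the model and the statement, then describe the earlier work on which the argument draws, and finally outline the argument.

\subsection{Electron layers and main result}

Let $\T\triangleq\R/2\pi\Z$. For $(x,v)\in\T\times\R$, the Vlasov-Poisson system is
\begin{equation}\label{VP}
\partial_tf+v\,\partial_xf-E\,\partial_vf=0,\qquad \partial_xE=1-\int_\R f\,{\rm d}v,\qquad\int_\T E\,{\rm d}x=0.
\end{equation}
Given $a>0$ and a small $\eps>0$, we look for solutions
\begin{equation}\label{layer}
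f=\tfrac1{2a}\mathbf 1_{\{v_-(t,x)<v<v_+(t,x)\}},\qquad v_\pm=\pm a+\eps r_\pm,\qquad\int_\T r_\pm\,{\rm d}x=0 .
\end{equation}
The field $(v,-E)$ is divergence free. Hence \eqref{layer} is a weak solution of \eqref{VP} as soon as this field carries the two boundary curves, that is
\begin{equation}\label{WB}
\partial_tv_\pm+v_\pm\partial_xv_\pm=-E,\qquad\partial_xE=1-\frac{v_+-v_-}{2a},\qquad\int_\T E\,{\rm d}x=0 .
\end{equation}
The linearized system acts on pairs $\rho=(\rho_+,\rho_-)$ with zero mean in $x$ and reads
\begin{equation}\label{linWB}
\partial_t\rho_\pm+\partial_x(v_\pm\rho_\pm)=\tfrac1{2a}\partial_x^{-1}(\rho_+-\rho_-).
\end{equation}

\begin{defin}{\bf (Traveling quasi-periodic waves).}
A function $r(t,x)$ is a traveling quasi-periodic wave if $r(t,x)=\check r(\omega t-\jj x)$, where $\check r$ is defined on $\T^d$, $\jj\in\Z^d$, and $\omega\in\R^d$ has rationally independent components. It is reversible if $\check r$ is even.
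\end{defin}

We set
\[
\Omega_j(a)\triangleq\sqrt{1+a^2j^2}\quad(j\in\Z),\qquad b_j(a)\triangleq\frac{1}{2aj\,\Omega_j(a)+2a^2j^2+1}\quad(j\geqslant1).
\]
The following statement contains \cite[Thm. 1.1]{FR26}. The disjoint sets of excited modes used there are $\mathbb S_\pm=\{j_i:\kappa_i=\pm1\}$.

\begin{theo}\label{main}{\bf (Traveling quasi-periodic electron layers).}
Fix $0<a_0<a_1$ and $d\geqslant1$. Fix distinct positive integers $j_1,\dots,j_d$, signs $\kappa_1,\dots,\kappa_d\in\{\pm1\}$ and amplitudes $\mathfrak a_1,\dots,\mathfrak a_d\in\R$, and let
\[
\jj\triangleq(j_1,\dots,j_d),\qquad\oeq(a)\triangleq\big(\kappa_1\Omega_{j_1}(a),\dots,\kappa_d\Omega_{j_d}(a)\big).
\]
There exist $\eps_0>0$ and Cantor sets $\mathscr C(\eps)\subset(a_0,a_1)$, $0<\eps\leqslant\eps_0$, with $\lim_{\eps\to0}|\mathscr C(\eps)|=a_1-a_0$, such that the following holds for every $a\in\mathscr C(\eps)$.
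\begin{enumerate}[label=(\roman*)]
\item The system \eqref{VP} has a solution \eqref{layer} in which $(r_+,r_-)=\check r(\omega^\sharp t-\jj x)$ is a reversible traveling quasi-periodic wave, with
\begin{equation}\label{profile}
\check r(\theta)=\sum_{\kappa_i=1}\frac{\mathfrak a_i\cos\theta_i}{\sqrt{1-b_{j_i}^2}}\begin{pmatrix}1\\ b_{j_i}\end{pmatrix}+\sum_{\kappa_i=-1}\frac{\mathfrak a_i\cos\theta_i}{\sqrt{1-b_{j_i}^2}}\begin{pmatrix}b_{j_i}\\1\end{pmatrix}+\check{\mathtt p}(\theta).
\end{equation}
\item The remainder $\check{\mathtt p}$ is even and $C^\infty$. With constants independent of $a$ and $\eps$, one has $|\omega^\sharp-\oeq(a)|\leqslant C\eps$ and $\|\check{\mathtt p}\|_{H^m(\T^d)}\leqslant C_m\eps$ for all $m\in\N$.
\item The solution is linearly stable: all Floquet exponents of \eqref{linWB} are purely imaginary. More precisely, for $m\in\N$ and every solution $\rho$ of \eqref{linWB} in $H^m(\T)$, there is $\xi\in\C^d$ such that
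\begin{equation}\label{stab}
|\xi|+\sup_{t\in\R}\big\|\rho(t,x)-t\,(\xi\cdot\partial_\theta\check r)(\omega^\sharp t-\jj x)\big\|_{H^m_x}\leqslant C(m,a,\eps)\,\|\rho(0)\|_{H^m}.
\end{equation}
\end{enumerate}
\end{theo}

\noindent Three comments are in order.
\begin{enumerate}
\item The term linear in $t$ in \eqref{stab} is a drift of the phases along the torus. It appears because nearby tori have different frequencies.
\item The pair $(n,u)=\big(\frac{v_+-v_-}{2a},\frac{v_++v_-}2\big)$ solves the Euler-Poisson system with pressure $a^2n^3/3$. So \cite[Thm. 2.1]{FR26} follows from Theorem \ref{main}, exactly as in that paper.
\item We may and do assume that \emph{no amplitude vanishes}. Otherwise, apply the theorem to the modes with $\mathfrak a_i\neq0$. The solution does not depend on the other angles, and we pick their frequencies one at a time, within $\eps$ of $\kappa_i\Omega_{j_i}$ and outside a countable set. If all amplitudes vanish, take $r=0$. Then \eqref{linWB} commutes with $\partial_x$ and conserves $\int_\T\big(|\rho_+|^2+|\rho_-|^2+\frac1{2a^2}|\partial_x^{-1}(\rho_+-\rho_-)|^2\big){\rm d}x$, which gives (iii).
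\end{enumerate}

\subsection{Discussion of the literature}

\textbf{Electron layers.} Periodic traveling layers were constructed by Roulley \cite{R23}. To our knowledge, the only earlier proof of Theorem \ref{main} is that of Franzoi and Roulley \cite{FR26}. It runs a Nash-Moser scheme in action-angle variables, using the theory of Berti and Bolle \cite{BB15}. At every step the linearized operator goes through a pseudo-differential block decoupling, a KAM straightening of two transport operators, an Egorov theorem, and a KAM diagonalization in a class of modulo-tame operators. We keep from \cite{FR26} the link with Euler-Poisson, the choice of $a$ as parameter, and the use of momentum to exclude exact resonances, which goes back to \cite{BFM21}. We use none of its lemmas. The Klein-Gordon structure of the Euler-Poisson system is well known, see for instance \cite{GHZ17}.

\smallskip
\textbf{Null coordinates.} The work closest to our method is that of Chatzikaleas and Smulevici \cite{CS25}. They built quasi-periodic null coordinates for \emph{linear} wave operators on the circle, by the straightening theorem of \cite{FGMP19}, and so removed the Egorov analysis from the reducibility theorem of \cite{BFPT24}. The idea of replacing pseudo-differential conjugations by such coordinates is theirs. Here the coordinates are unknowns of a nonlinear iteration, and the structure of \eqref{WB} leaves no first order term after the change of variables.

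\smallskip
\textbf{KAM techniques.} The quadratic scheme is of Moser's type \cite{M66}, and the homological equation in its last step is the usual one for semilinear wave equations \cite{K87,W90,P96}. A torus and its Floquet transformation are corrected together in the algorithm of \cite{JO09}. Analytic iterations which carry their changes of variables from one step to the next appear in \cite{CMP21,GZ26}. The measure estimate follows the degenerate KAM theory of \cite{R01,BBM11}, and matrix divisors are handled through determinants as in \cite{Y99}. We prove everything we need from these works. The only outside tools are Cauchy's inequalities, the contraction principle and the energy estimate for the linear wave equation.

\subsection{Ideas of the proof}

\paragraph{One scalar equation.} The functions $v_\pm$ can be recovered from the first derivatives of $E$, and $E$ solves a second order equation. Its linearization is in divergence form, and the determinant of the principal coefficients is constant. In coordinates $(\tau,y)$ which straighten both families of characteristics, it therefore becomes exactly
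\[
\cK=\partial_\tau^2-a^2\partial_y^2+V,
\]
where $V$ is a Jacobian. This is a three line computation (Lemma \ref{lem:null}), and it replaces all of the pseudo-differential analysis.

\paragraph{One iteration.} In first order form, $\cK$ is a diagonal matrix plus a perturbation which gains one derivative. We iterate on a triple: an approximate solution, approximate null coordinates, and an approximate conjugation of $\cK$ to constant coefficients. If the three errors are at most $\delta$, three explicit linear equations make them at most $\delta^{3/2}$ (Proposition \ref{prop:step}). All objects are holomorphic. The domains shrink to the real axis, but so slowly that every loss is a negligible power of $\delta$.

\paragraph{One measure lemma.} We do not separate the excited modes from the others by action-angle variables. They form a $2d\times2d$ block of the normal form, and the small divisors are matrices of bounded size. A single compactness argument (Lemma \ref{lem:trans}) controls all of them. The structure of this block matters only for stability, where it turns out to be nilpotent.

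\paragraph{Notation.} We write $I\triangleq[a_0,a_1]$, $|k|\triangleq\sum|k_i|$, $\langle k\rangle\triangleq1+|k|$, and $|{\rm Im}\,\theta|\triangleq\max|{\rm Im}\,\theta_i|$. The canonical basis of $\Z^d$ is $(\mathbf e_i)$. Fourier coefficients are denoted $\widehat F(k)$, and $F_{\leqslant K}$, $F_{>K}$ are the parts of $F$ with $|k|\leqslant K$ and $|k|>K$. Unless stated otherwise, the constants $c,C>0$ depend only on the data fixed in Theorem \ref{main}, and $\eps$ is small in terms of these data.

\section{Link with a quasilinear Klein-Gordon equation}

This section is purely algebraic. We reduce \eqref{WB} to a scalar equation and compute its linearization in null coordinates. Given $\omega\in\R^d$, a function on $\T^d$ is also regarded as a function of $(t,x)$ through $\theta=\omega t-\jj x$, so that $\partial_t=\omega\cdot\partial_\theta$ and $\partial_x=-\jj\cdot\partial_\theta$.

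\subsection{The equation for the electric field}

For an odd function $w$ on $\T^d$, put
\[
E\triangleq\eps w,\qquad n\triangleq1-E_x,\qquad u\triangleq E_t/n,\qquad v_\pm\triangleq u\pm an,
\]
and
\begin{equation}\label{defF}
\cF(w,\omega)\triangleq\frac1\eps\Big(u_t+\tfrac12(u^2+a^2n^2)_x+E\Big)=\partial_t\Big(\frac{w_t}{n}\Big)-a^2w_{xx}+w+\frac\eps2\,\partial_x\Big(\frac{w_t^2}{n^2}+a^2w_x^2\Big).
\end{equation}
The functions $n,u,v_\pm$ are even and $\cF$ is odd. Let $\bar u$ be the mean of $u$ over $\T^d$, and $\omega^\sharp\triangleq\omega-\bar u\jj$.

\begin{lem}\label{lem:scalar}
Let $w$ be smooth, real and odd, with $n>0$ and $\cF(w,\omega)=0$. Assume that
\begin{equation}\label{nonres}
\omega^\sharp\cdot k\neq0\quad\text{for }k\neq0,\qquad\omega^\sharp\cdot k\neq\pm1\quad\text{for }\jj\cdot k=0 .
\end{equation}
Then the functions $v_\pm-\bar u$ and $E$, evaluated at $\omega^\sharp t-\jj x$, solve \eqref{WB}, and $v_\pm-\bar u$ has mean $\pm a$ in $x$.
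\end{lem}

\begin{proof}
By definition $n_t+(nu)_x=0$. Combined with $\cF=0$, this gives $\partial_tv_\pm+v_\pm\partial_xv_\pm=-E$ and
\[
E_{tt}+E=(nu)_t+E=\partial_x\big(\tfrac12E^2-nu^2-\tfrac13a^2n^3\big).
\]
Let $\jj\cdot k=0$, so that $\omega\cdot k=\omega^\sharp\cdot k$. The last identity and \eqref{nonres} give $\widehat E(k)=0$. Then $\cF=0$ gives $\widehat u(k)=0$ if $k\neq0$. So, at every time, the means in $x$ of $E,n,u$ are $0,1,\bar u$. Finally, \eqref{WB} is invariant under the Galilean change $(v_\pm,E)\mapsto(v_\pm-\bar u,E)(t,x+\bar ut)$, which turns $\omega$ into $\omega^\sharp$.
\end{proof}

The derivative of $\cF$ with respect to $w$ is
\begin{equation}\label{defL}
\cL_vh\triangleq\partial_t\Big(\frac{h_t+uh_x}{n}\Big)+\partial_x\Big(\frac{uh_t+v_+v_-h_x}{n}\Big)+h .
\end{equation}
We use this formula for any pair $v=(v_+,v_-)$ close to $(a,-a)$, with $u=\frac{v_++v_-}2$ and $n=\frac{v_+-v_-}{2a}$.

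\subsection{Null coordinates}

Let $c_\pm$ be constants close to $\pm a$, and let $\beta_\pm$ be odd functions on $\T^d$, small in $C^1$. We define coordinates $(\tau,y)$ by
\begin{equation}\label{tauy}
y\mp a\tau=x-c_\pm t+\beta_\pm(\omega t-\jj x).
\end{equation}
The map $(t,x)\mapsto(\tau,y)$ has differential close to the identity, so it is a diffeomorphism of $\R\times\T$. Solving \eqref{tauy} gives $\nu\tau-\jj y=\Phi(\omega t-\jj x)$, where
\begin{equation}\label{defPhi}
\nu\triangleq\frac{2a}{c_+-c_-}\Big(\omega-\frac{c_++c_-}2\,\jj\Big),\qquad\Phi(\theta)\triangleq\theta+\frac{\beta_--\beta_+}{2a}\,\nu-\frac{\beta_++\beta_-}2\,\jj .
\end{equation}
Thus $\psi=\Phi(\theta)$ is a new angle on $\T^d$, in which $\partial_\tau=\nu\cdot\partial_\psi$ and $\partial_y=-\jj\cdot\partial_\psi$. We introduce
\[
\widetilde v_\pm\triangleq\frac{c_\pm-\partial_t\beta_\pm}{1+\partial_x\beta_\pm},\qquad\widetilde Y_\pm\triangleq\partial_t+\widetilde v_\pm\partial_x,\qquad\mu_\pm\triangleq\widetilde Y_\pm\tau,\qquad J\triangleq\det\frac{\partial(\tau,y)}{\partial(t,x)} .
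\]
Here $\widetilde v_\pm,\mu_\pm,J$ are even functions of $\theta$. The coordinates are null for $\cL_v$ when $\widetilde v=v$, and we measure the defect by
\begin{equation}\label{defR}
\cR_\pm\triangleq(\partial_t+v_\pm\partial_x)\beta_\pm+v_\pm-c_\pm=(1+\partial_x\beta_\pm)(v_\pm-\widetilde v_\pm).
\end{equation}

\begin{lem}\label{lem:null}{\bf (Exact conjugation).}
Let $V\triangleq(1/J)\circ\Phi^{-1}$ and $\cK\triangleq\partial_\tau^2-a^2\partial_y^2+V$. Then
\[
\widetilde Y_\pm=\mu_\pm(\partial_\tau\pm a\partial_y),\qquad\cL_{\widetilde v}=J\,\cK .
\]
In particular, for every smooth function $H$ on $\T^d$,
\begin{equation}\label{conj}
\widetilde Y_\pm(H\circ\Phi)=\mu_\pm\,\big((\nu\mp a\jj)\cdot\partial_\psi H\big)\circ\Phi,\qquad\cL_{\widetilde v}(H\circ\Phi)=J\,(\cK H)\circ\Phi .
\end{equation}
\end{lem}

\begin{proof}
The first identity holds because $\widetilde Y_\pm(y\mp a\tau)=0$. It says that the Jacobian matrix sends $(1,\widetilde v_\pm)$ to $\mu_\pm(1,\pm a)$. Taking determinants, $J\widetilde n=\mu_+\mu_-$, where $\widetilde n\triangleq(\widetilde v_+-\widetilde v_-)/2a$. For a test function $\phi$ we therefore have
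\[
-\iint\phi\,(\cL_{\widetilde v}-1)h\,{\rm d}t\,{\rm d}x=\iint\frac{\widetilde Y_+\phi\,\widetilde Y_-h+\widetilde Y_-\phi\,\widetilde Y_+h}{2\widetilde n}\,{\rm d}t\,{\rm d}x=\iint(\phi_\tau h_\tau-a^2\phi_yh_y)\,{\rm d}\tau\,{\rm d}y .
\]
Hence $\cL_{\widetilde v}-1=J(\partial_\tau^2-a^2\partial_y^2)$. The computation is the same along each plane $\theta=\theta_0+\omega t-\jj x$, and these planes cover $\T^d$. This proves \eqref{conj}.
\end{proof}

\section{The reduced operator and its small divisors}

We now write $\cK$ as an infinite matrix, list the divisors which the iteration will meet, and prove that they are rarely small.

\subsection{First order form}

Let $D\triangleq-\ii\partial_\tau$ and $\Omega\triangleq(1-a^2\partial_y^2)^{1/2}$, so that $\cK=\Omega^2-D^2+V-1$. For a pair of functions $Z=(Z_+,Z_-)$, a function $F$ and $\sigma\in\{\pm1\}$, set
\[
\pi Z\triangleq Z_++Z_-,\qquad\pi'Z\triangleq\sum_\sigma(D+\sigma\Omega)Z_\sigma,\qquad(\iota F)_\sigma\triangleq\tfrac\sigma2\,\Omega^{-1}F,
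\]
and define $\bL$ by $(\bL Z)_\sigma\triangleq(D-\sigma\Omega)Z_\sigma-\big(\iota[(V-1)\pi Z]\big)_\sigma$. A direct computation gives
\begin{equation}\label{first}
\pi'\iota=\Id,\qquad\cK\pi=-\pi'\bL .
\end{equation}
Moreover, $H\mapsto Z_\sigma=\frac12(1+\sigma\Omega^{-1}D)H$ is a bijection from the solutions of $\cK H=0$ onto those of $\bL Z=0$, with inverse $\pi$.

A \emph{mode} is a pair $\alpha=(j,\sigma)\in\Z\times\{\pm1\}$. The $2d$ modes $\pm(j_i,\kappa_i)$ are called \emph{tangential}, and they form the set $\cT$. The other modes are \emph{normal}. We put $e_\alpha\triangleq\pm\mathbf e_i$ if $\alpha=\pm(j_i,\kappa_i)$, and $e_\alpha\triangleq0$ if $\alpha$ is normal. Let
\[
p_\alpha\triangleq j-\jj\cdot e_\alpha,\qquad\lambda_\alpha\triangleq\sigma\Omega_j-\oeq\cdot e_\alpha,\qquad\Lambda\triangleq{\rm diag}(\lambda_\alpha).
\]
Both $p_\alpha$ and $\lambda_\alpha$ vanish on $\cT$, and at most $2d+2$ modes share a value of $p_\alpha$. We expand in a frame which rotates with the tangential modes:
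\[
Z_\sigma(\tau,y)=\sum_{j\in\Z}z_\alpha(\tau)\,e^{\ii(e_\alpha\cdot\nu\tau-jy)},\qquad\alpha=(j,\sigma).
\]
In the variables $z$ we have $\bL=D-\Lambda-P(\nu\tau)$, where $P(\varphi)=\sum_k\widehat P(k)e^{\ii k\cdot\varphi}$ and
\begin{equation}\label{defP}
\widehat P_{\alpha\alpha'}(k)\triangleq\frac{\sigma}{2\Omega_j}\,\widehat{(V-1)}(k+e_\alpha-e_{\alpha'})\,\mathbf 1_{\jj\cdot k=p_\alpha-p_{\alpha'}}+(\oeq-\nu)\cdot e_\alpha\,\mathbf 1_{k=0,\,\alpha=\alpha'} .
\end{equation}

From now on, a \emph{matrix} is a family $Y(\varphi)$ indexed by pairs of modes such that $\widehat Y_{\alpha\alpha'}(k)=0$ unless $\jj\cdot k=p_\alpha-p_{\alpha'}$. A \emph{traveling vector} is a family $z(\varphi)$ indexed by modes such that $\widehat z_\alpha(k)=0$ unless $\jj\cdot k=p_\alpha$. We identify traveling vectors with pairs $Z$ of functions of $\psi\in\T^d$, through $\widehat z_\alpha(k)=\widehat Z_\sigma(k+e_\alpha)$. Matrices act on them, and $D$ multiplies $\widehat z(k)$ by $\nu\cdot k$. The commutator $\ad_\nu Y\triangleq[D-\Lambda,Y]$ has coefficients
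\[
(\nu\cdot k-\lambda_\alpha+\lambda_{\alpha'})\,\widehat Y_{\alpha\alpha'}(k)
\]
and obeys the Leibniz rule.

A matrix or a vector is \emph{even} if its coefficients are unchanged when $k$ and all modes change sign. It is \emph{odd} if they change sign. Parities multiply in products, $D$ and $\ad_\nu$ reverse them, and $\Lambda$ is odd. The map $\pi$ preserves parity and $\iota$ reverses it. If $V$ is real and even, then $P$ is odd and its coefficients are real.

\subsection{Degenerate KAM theory}

We partition the modes into \emph{blocks}: the set $\cT$, and one singleton for each normal mode. The numbers $p_\cA$ and $\lambda_\cA$ are well defined for a block $\cA$. A \emph{normal form} is a matrix $N$ which is independent of $\varphi$ and block diagonal, with blocks $N_\cA$. The \emph{divisors} of the pair $(\nu,N)$ are the following linear maps, on spaces of dimension at most $4d^2$.
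\begin{enumerate}[label=(D\arabic*),leftmargin=3em]
\item The numbers $(\nu\mp a\jj)\cdot k$, for $k\neq0$.
\item The maps $\nu\cdot k-\lambda_\cA-N_\cA$ on $\C^\cA$, for $\jj\cdot k=p_\cA$ and $(k,\cA)\neq(0,\cT)$.
\item The maps $X\mapsto(\nu\cdot k-\lambda_\cA+\lambda_\cB)X-N_\cA X+XN_\cB$ on $\C^{\cA\times\cB}$, for $\jj\cdot k=p_\cA-p_\cB$ and $(k,\cA)\neq(0,\cB)$.
\end{enumerate}
When $\nu=\oeq$ and $N=0$, each of them is the multiplication by one of the functions of $a$
\begin{equation}\label{unpert}
(\oeq+\varsigma a\jj)\cdot k\quad(\varsigma\in\{0,\pm1\},\ k\neq0),\qquad\oeq\cdot k-\lambda_\cA+\lambda_\cB\quad(k,\cA,\cB\text{ as in (D3)}).
\end{equation}
These functions are holomorphic for ${\rm Re}\,a>0$. Locally uniformly in this half plane,
\begin{equation}\label{asym}
\Omega_j-a|j|=(\Omega_j+a|j|)^{-1}=O(\langle j\rangle^{-1}).
\end{equation}

\begin{lem}\label{lem:trans}{\bf (Transversality).}
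There exist $Q\in\N^*$ and $c,C>0$ with the following property. Let $f$ be one of the functions \eqref{unpert}, with index $k$. Let $M(a)$ be a real square array of size at most $4d^2$ such that $\|M-f\,\Id\|_{C^{Q+1}(I)}\leqslant c\langle k\rangle$. Then, with $\|M^{-1}\|=\infty$ for singular $M$,
\[
\forall\,\gamma\in(0,1),\qquad\big|\{a\in I:\ \|M(a)^{-1}\|\geqslant\gamma^{-1}\}\big|\leqslant C\gamma^{1/Q}.
\]
\end{lem}

\begin{proof}
\step{No $f$ vanishes identically.} The functions $a,\Omega_0=1,\Omega_1,\Omega_2,\dots$ are linearly independent, because $\Omega_j$ is the only one whose derivative blows up as $a\to\ii/j$, for $j\geqslant1$. This settles the first family in \eqref{unpert}, and the case $\cA=\cB=\cT$.

Suppose that $f\equiv0$ in one of the other cases. Observe that a normal mode $(j,\sigma)$ with $|j|=j_i$ satisfies $j=-\sigma\kappa_ij_i$. If $\cA=\{(j,\sigma)\}$ and $\cB=\cT$, independence forces $|j|=j_i$ and $k=\sigma\kappa_i\mathbf e_i$ for some $i$. Then $\jj\cdot k=-j\neq j=p_\cA$, which is excluded. The case $\cA=\cT$ is symmetric.

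Now let $\cA=\{(j,\sigma)\}$ and $\cB=\{(j',\sigma')\}$. If $|j|=|j'|$ and $\sigma=\sigma'$, then $k=0$, so $j=j'$ and $\cA=\cB$, which is excluded. Otherwise $|j|=j_i$, $|j'|=j_{i'}$ and $k=\sigma\kappa_i\mathbf e_i-\sigma'\kappa_{i'}\mathbf e_{i'}$ for some $i,i'$. Then $\jj\cdot k=j'-j$, while $\jj\cdot k=j-j'$ by assumption. Hence $j=j'$, so $i=i'$ and $\sigma=\sigma'$, and we are back in the excluded case.

\step{Compactness.} By \eqref{asym}, $f=\oeq\cdot k+ma+O(1)$ for an integer $m$. In the second family $m=\sigma'|j'|-\sigma|j|$, where the term of a tangential block is omitted. Put $c_f\triangleq\langle k\rangle+|m|$. We claim that every sequence of functions $f/c_f$ has a subsequence converging locally uniformly in ${\rm Re}\,a>0$ to a \emph{nonzero} function.

If $c_f\to\infty$ along a subsequence, we get a limit $\oeq\cdot\bar k+\bar ma$ with $|\bar k|+|\bar m|=1$, which is nonzero. Otherwise we may assume that $k$ and $m$ are constant. Then either $f$ is constant along a subsequence, and the first step applies, or $|j|,|j'|\to\infty$ and $f\to\oeq\cdot k+ma$. In the last case $k\neq0$, since $k=0$ would give $j=j'$, $\sigma=-\sigma'$ and $|m|=2|j|\to\infty$. This proves the claim.

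A power of a nonzero holomorphic function cannot vanish to infinite order at a point. Arguing by contradiction, the claim therefore gives $Q$ and $c_1>0$ such that
\[
\max_{0\leqslant r\leqslant Q}\big|\partial_a^r(f/c_f)^\mu\big|\geqslant2c_1\quad\text{on }I,\qquad\text{for all }f\text{ and all }1\leqslant\mu\leqslant4d^2 .
\]
It also shows that the functions $f/c_f$ are bounded in $C^{Q+1}(I)$.

\step{Measure.} Let $g\triangleq\det(M/c_f)$. If $c$ is small, then $\|g\|_{C^{Q+1}}\leqslant C$ and $\max_{r\leqslant Q}|g^{(r)}|\geqslant c_1$ on $I$. By Cramer's rule $\|M^{-1}\|\leqslant C/|g|$, so it is enough to bound the measure of $\{|g|\leqslant\gamma\}$ for $\gamma<c_1/2$. Split $I$ into a bounded number of intervals, on each of which $|g^{(r)}|\geqslant c_1/2$ for a single $r\leqslant Q$. Suppose that $\{|g|\leqslant\gamma\}$ has measure $\varkappa>0$ in one of them. Then $r\geqslant1$, and this set contains $r+1$ points at mutual distances at least $\varkappa/r$. The divided difference of $g$ at these points gives $c_1/(2\,r!)\leqslant(r+1)\gamma(r/\varkappa)^r$. Thus $\varkappa\leqslant C\gamma^{1/Q}$.
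\end{proof}

\section{The iterative step}

This section contains all the estimates of the scheme. Dependence on $a$ is holomorphic, so derivatives in the parameter need no separate treatment.

\subsection{Functional setting}

With $Q$ from Lemma \ref{lem:trans}, fix
\[
q_1\triangleq(2d+1)Q,\qquad q_2\triangleq(2d+q_1+2)Q,\qquad q\triangleq q_1+q_2+2 .
\]
For a compact set $\cO\subset I$ and a small $s>0$, let
\[
\cD_s(\cO)\triangleq\big\{(a,\theta)\in\C\times(\C/2\pi\Z)^d:\ {\rm dist}(a,\cO)<s^q,\ |{\rm Im}\,\theta|<s\big\}.
\]
Functions are holomorphic on $\cD_s(\cO)$. Constants, and the coefficients of vectors and matrices, are holomorphic in $a$ for ${\rm dist}(a,\cO)<s^q$. For a function or constant $F$, a traveling vector $z$ and a matrix $Y$, we set
\[
|F|_s\triangleq\sup_{\cD_s(\cO)}|F|,\qquad|z|_s\triangleq\sup_{a,k,\alpha}e^{s|k|}|\widehat z_\alpha(k)|,\qquad|Y|_s\triangleq\sup_a\sum_ke^{s|k|}\sup_\alpha\,\langle p_\alpha\rangle\sum_{\alpha'}|\widehat Y_{\alpha\alpha'}(k)| .
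\]
Since $\langle p_\alpha\rangle\geqslant1$ and $|\Omega_j|\geqslant c\langle j\rangle$, we have
\begin{equation}\label{alg}
|YY'|_s\leqslant|Y|_s|Y'|_s,\qquad|Yz|_s\leqslant|Y|_s|z|_s,\qquad|\iota F|_s\leqslant C|F|_s .
\end{equation}
We write $\|\cdot\|_s$ for the maximum of $|\cdot|_s$ over all derivatives of order at most two in $a$ and the angles. The reference point of the construction is
\begin{equation}\label{star}
\Sigma_*\triangleq(w_*,\oeq,0,\pm a,\Id,0),\qquad w_*\triangleq\sum_{i=1}^dA_i\sin\theta_i,\qquad A_i\triangleq\frac{\kappa_i\mathfrak a_i}{2\sqrt{aj_i\Omega_{j_i}}}\neq0 .
\end{equation}

\begin{defin}{\bf (States).}
A state on $\cD_s(\cO)$ is a tuple $\Sigma=(w,\omega,\beta_\pm,c_\pm,G,N)$ with $\|\Sigma-\Sigma_*\|_s\leqslant2\sqrt\eps$, where $w$ and $\beta_\pm$ are odd functions, $G$ is an even matrix and $N$ is an odd normal form. For real $a$, we require that $w,\beta_\pm$ be real on $\T^d$ and that $\omega,c_\pm,\widehat G(k),N$ be real.
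\end{defin}

For a state, $\nu-\oeq$, $J-1$, $\mu_\pm-1$ and $G^{\pm1}-\Id$ are $O(\sqrt\eps)$. So are $\Phi-{\rm id}$ and its first derivatives in $(a,\theta)$. As $\Phi$ is real at real points, it follows that
\[
|{\rm Im}(\Phi(a,\theta)-\theta)|\leqslant C\sqrt\eps\,(|{\rm Im}\,a|+|{\rm Im}\,\theta|).
\]
Let $s_1\leqslant s$ and $(a,\psi)\in\cD_{s_1/2}(\cO)$. Then $\theta\mapsto\psi+\theta-\Phi(a,\theta)$ is a contraction of $\{|{\rm Im}\,\theta|\leqslant3s_1/4\}$. Hence
\begin{equation}\label{dom}
(a,\theta)\mapsto(a,\Phi^{\pm1}(a,\theta))\quad\text{maps }\cD_{s_1/2}(\cO)\text{ holomorphically into }\cD_{s_1}(\cO).
\end{equation}
In particular $V$ is defined on $\cD_{s/2}(\cO)$, and $|P|_{s/4}<\infty$ by \eqref{defP}. The identities \eqref{conj} and \eqref{first} extend to complex arguments by analytic continuation. We measure the failure of $G$ to reduce $\bL$ by
\begin{equation}\label{defS}
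\cS\triangleq PG-GN-\ad_\nu G,\qquad\text{so that}\qquad\bL G=G(D-\Lambda-N)-\cS .
\end{equation}
The \emph{error} of the state is $|\cF|_{s/4}+|\cR_+|_{s/4}+|\cR_-|_{s/4}+|\cS|_{s/4}$.

To an error size $\delta$ we attach a width and a Fourier cut-off,
\begin{equation}\label{scales}
s(\delta)\triangleq\exp\big(-\sqrt{\log(1/\delta)}\,\big),\qquad K\triangleq s(\delta)^{-2}.
\end{equation}
For any fixed $c,C>0$ and all small $\delta$, they satisfy
\begin{equation}\label{three}
s(\delta)^{-C}\leqslant\delta^{-1/10},\qquad e^{-cKs(\delta)}\leqslant\delta,\qquad s(\delta^{3/2})\leqslant c\,s(\delta).
\end{equation}

\subsection{Correction of the three errors}

\begin{prop}\label{prop:step}{\bf (Iterative step).}
Let $\eps$ be small, $0<\delta\leqslant\eps^{9/10}$, $s=s(\delta)$ and $s'=s(\delta^{3/2})$. Let $\Sigma$ be a state on $\cD_s(\cO)$ with $\|\Sigma-\Sigma_*\|_s\leqslant\sqrt\eps$ and error at most $\delta$. Let $\cO'$ be the compact set of those $a\in\cO$ at which the divisors of $(\nu,N)$ with $|k|\leqslant K$ satisfy:
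\begin{itemize}
\item those of type {\rm(D1)} have modulus at least $s^{q_1}$;
\item those of types {\rm(D2)} and {\rm(D3)} with $|p_\cA|\leqslant s^{-q_1-1}$ have an inverse of norm at most $s^{-q_2}$.
\end{itemize}
Then there is a state $\Sigma'$ on $\cD_{s'}(\cO')$, with error at most $\delta^{3/2}$, such that
\begin{equation}\label{incr}
\|\Sigma'-\Sigma\|_{s'}\leqslant\delta^{9/10},\qquad|w'-w|_{s'}+|\omega'-\omega|_{s'}\leqslant\delta^{-1/10}|\cF|_{s/4}.
\end{equation}
\end{prop}

\begin{proof}
In this proof, $X\lesssim\gamma$ means that $|X|_{cs}\leqslant s^{-C}\gamma$ on $\cD_{cs}(\cO')$, for some constants $c,C$. By Cauchy's inequalities and \eqref{dom}, such a bound is preserved by differentiation, by composition with $\Phi^{\pm1}$, by Fourier truncation, and by $\pi,\pi',\iota$. By \eqref{three}, $X\lesssim\gamma$ implies $X_{>K}\lesssim\delta\gamma$. Only a fixed number of these operations will be used.

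\step{The divisors.} We show that \emph{all} divisors with $|k|\leqslant K$ have an inverse of norm at most $2s^{-q_2}$ when ${\rm dist}(a,\cO')<s^q$. For those listed in the statement, the derivative in $a$ is $O(s^{-q_1-1})$. They therefore move by $O(s^{q_2+1})$ between $a$ and the nearest point of $\cO'$, which suffices. In particular those of type (D1) keep modulus at least $s^{q_1}/2$.

In the remaining cases $|p_\cA|>s^{-q_1-1}\gg K$. The divisor is then of type (D3), with $\cA=\{(j,\sigma)\}$, $\cB=\{(j',\sigma')\}$ and $j'/j$ close to $1$. By \eqref{asym} and the weight $\langle p_\alpha\rangle$ in $|N|_s$, it equals
\[
\nu\cdot k-a(\sigma|j|-\sigma'|j'|)+O(s^{q_1+1}).
\]
If $\sigma\neq\sigma'$, its modulus exceeds $1$. If $\sigma=\sigma'$, then $k\neq0$ and $|j|-|j'|=\pm\jj\cdot k$. The main term is then a divisor of type (D1), so the modulus exceeds $s^{q_1}/3$.

\step{Correction of the solution.} We look for $w'=w+H\circ\Phi$ and $\omega'=\omega+\Delta\omega$. In view of \eqref{conj}, Newton's equation is approximately $\cK H=-F$, where
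\[
F\triangleq\Big(\frac{\cF+\partial_\omega\cF\cdot\Delta\omega}{J}\Big)\circ\Phi^{-1}.
\]
The function $F$ is odd, so the traveling vector $\zeta\triangleq G^{-1}\iota F$ is even. We first choose $\Delta\omega$ so that $\widehat\zeta(0)$ vanishes on $\cT$. By parity this amounts to the $d$ equations $\widehat\zeta_{(j_i,\kappa_i)}(0)=0$, which are affine in $\Delta\omega$. From \eqref{defF},
\[
\partial_{\omega_i}\cF=-2\kappa_i\Omega_{j_i}A_i\sin\theta_i+O(\sqrt\eps).
\]
By \eqref{alg}, the linear part of our $d$ equations is thus $\frac\ii2{\rm diag}(A_i)+O(\sqrt\eps)$, which has a bounded inverse. This determines $\Delta\omega$.

Next we solve $(D-\Lambda-N)\eta=\zeta_{\leqslant K}$ by inverting the divisors (D2), with $\widehat\eta(0)=0$ on $\cT$. We set $H\triangleq\pi G\eta$ and $h\triangleq H\circ\Phi$. Then
\[
\Delta\omega,\ \zeta,\ \eta,\ h\lesssim|\cF|_{s/4}\leqslant\delta .
\]
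The vector $\eta$ is odd, hence so is $h$. For real $a$, the coefficients of the real odd functions above are purely imaginary and those of $G,N$ are real. So $\Delta\omega$ and $h$ are real.

By \eqref{defS} and \eqref{first}, $\cK H=-F+\pi'(G\zeta_{>K}+\cS\eta)$. Taylor's formula and \eqref{conj} now give
\[
\cF(w',\omega')=(\cL_v-\cL_{\widetilde v})h+J\,\big(\pi'(G\zeta_{>K}+\cS\eta)\big)\circ\Phi+\text{(terms quadratic in $h,\Delta\omega$)}.
\]
Since $v-\widetilde v\lesssim\delta$ by \eqref{defR}, we obtain $\cF(w',\omega')\lesssim\delta^2$.

\step{Correction of the coordinates.} Let $Y'_\pm\triangleq(\omega'-v'_\pm\jj)\cdot\partial_\theta$ be the characteristic fields of $(w',\omega')$. Let $\cR^*_\pm$ be the defect \eqref{defR} computed with $(w',\omega')$ and the old $(\beta_\pm,c_\pm)$. Then $\cR_\pm^*\lesssim\delta$, and the coefficients of $Y'_\pm-\widetilde Y_\pm$ are $\lesssim\delta$. As $\mu_\pm$ is close to $1$, there is a unique constant $\Delta c_\pm$ for which the even function
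\[
F_\pm\triangleq\Big(\frac{\Delta c_\pm-\cR_\pm^*}{\mu_\pm}\Big)\circ\Phi^{-1}
\]
has zero mean. Inverting the divisors (D1), we find an odd function $B_\pm$ with $(\nu\mp a\jj)\cdot\partial_\psi B_\pm=(F_\pm)_{\leqslant K}$. We set $\beta'_\pm\triangleq\beta_\pm+B_\pm\circ\Phi$ and $c'_\pm\triangleq c_\pm+\Delta c_\pm$. These corrections are $\lesssim\delta$, and real for real arguments. By \eqref{conj},
\[
\cR'_\pm=\cR^*_\pm+Y'_\pm(B_\pm\circ\Phi)-\Delta c_\pm=(Y'_\pm-\widetilde Y_\pm)(B_\pm\circ\Phi)-\mu_\pm\,(F_\pm)_{>K}\circ\Phi\lesssim\delta^2 .
\]

\step{Correction of the reduction.} The data $(w',\omega',\beta'_\pm,c'_\pm)$ define $\nu',\Phi',J',V',P'$. The first three differ from $\nu,\Phi,J$ by $\lesssim\delta$. The contraction defining $\Phi^{-1}$ then gives $\Phi'^{-1}-\Phi^{-1}\lesssim\delta$. Hence $V'-V\lesssim\delta$, and $P'-P\lesssim\delta$ by \eqref{defP}. Define the odd matrix $R$ by
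\[
GR\triangleq P'G-GN-\ad_{\nu'}G=\cS+(P'-P)G+\ii(\nu'-\nu)\cdot\partial_\varphi G,
\]
so that $R\lesssim\delta$. Let $[R]$ be the block diagonal part of $\widehat R(0)$. Inverting the divisors (D3), we solve
\[
\ad_\nu X-NX+XN=R_{\leqslant K}-[R],\qquad[X]=0,\qquad X=X_{\leqslant K}.
\]
The weight $\langle p_\alpha\rangle$ is constant on each block, so $X\lesssim\delta$. By uniqueness $X$ is even, with real coefficients for real $a$. We set $G'\triangleq G(\Id+X)$ and $N'\triangleq N+[R]$. By the Leibniz rule,
\begin{align*}
\cS'&=G\big((N+R)(\Id+X)-\ad_{\nu'}X-(\Id+X)(N+[R])\big)\\
&=G\big(R_{>K}+RX-X[R]+\ii(\nu'-\nu)\cdot\partial_\varphi X\big)\lesssim\delta^2 .
\end{align*}

\step{Conclusion.} All corrections and their derivatives of order at most two are $\lesssim\delta$, and the three new errors are $\lesssim\delta^2$. By \eqref{three} we have $s'\leqslant cs$ and $s^{-C}\leqslant\delta^{-1/10}$. This gives \eqref{incr} and the bound on the new error. Finally $\delta^{9/10}\leqslant\sqrt\eps$, so $\Sigma'$ is a state.
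\end{proof}

\section{Construction of the solutions}

We iterate Proposition \ref{prop:step}, estimate the set of surviving parameters, and read off stability from the limiting normal form.

\subsection{Convergence of the scheme}

To obtain the bound $O(\eps)$ on $\check{\mathtt p}$, we start from a second order approximation. The function $w_*$ lies in the kernel of $\Box\triangleq(\oeq\cdot\partial_\theta)^2-a^2(\jj\cdot\partial_\theta)^2+1$. So $\cF(w_*,\oeq)=\eps F_*+O(\eps^2)$, where $F_*$ is an odd trigonometric polynomial with modes $\pm\mathbf e_i\pm\mathbf e_{i'}$. On these modes the symbol of $\Box$ has the form
\[
-1\pm2\big(\kappa_i\kappa_{i'}\Omega_{j_i}\Omega_{j_{i'}}-a^2j_ij_{i'}\big).
\]
Its modulus is at least $1$ on $I$, because $\Omega_{j_i}\Omega_{j_{i'}}\geqslant1+a^2j_ij_{i'}$. Hence $w_0\triangleq w_*-\eps\,\Box^{-1}F_*$ is holomorphic for $a$ in a fixed neighbourhood of $I$, and $\cF(w_0,\oeq)=O(\eps^2)$.

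Let $\Sigma_0$ be $\Sigma_*$ with $w_*$ replaced by $w_0$. For this state $\cR_\pm=v_\pm\mp a=O(\eps)$. Also $V=1$ and $\nu=\oeq$, so $P=\cS=0$. Set
\[
\delta_0\triangleq\eps^{9/10},\qquad\delta_{l+1}\triangleq\delta_l^{3/2},\qquad s_l\triangleq s(\delta_l),\qquad\cO_0\triangleq I .
\]
Since $C\eps+\sum_l\delta_l^{9/10}\leqslant\sqrt\eps$, Proposition \ref{prop:step} applies indefinitely. It produces decreasing compact sets $\cO_l$ and states $\Sigma_l$ on $\cD_{s_l}(\cO_l)$ with errors at most $\delta_l$.

Let $a\in\cO_\infty\triangleq\bigcap_l\cO_l$. For each $m$ we have $s_{l+1}^{-m}\leqslant C_m\delta_l^{-1/10}$. By \eqref{incr} and Cauchy's inequalities, the increments $\Sigma_{l+1}-\Sigma_l$ are at most $C_m\delta_l^{4/5}$ in $C^m(\T^d)$. So $\Sigma_l$ converges in $C^\infty$ to a tuple $(w,\omega,\beta_\pm,c_\pm,G,N)$, for which
\begin{equation}\label{limit}
\cF(w,\omega)=0,\qquad\cR_\pm=0,\qquad\cS=0 .
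\end{equation}
The increments of $G_l^{\pm1}$ are $O(\delta_l^{9/10})$ in the norm $|\cdot|_{s_{l+1}}$, which gives in the same way
\begin{equation}\label{decay}
\sum_k\langle k\rangle^m\sup_{\alpha,\alpha'}\big|\widehat{G^{\pm1}}_{\alpha\alpha'}(k)\big|<\infty\qquad\text{for all }m.
\end{equation}
By the second bound in \eqref{incr}, the first increment of $(w,\omega)$ is at most $C_m\delta_0^{-1/5}\eps^2$ in $C^m$. The later ones add up to at most $C_m\delta_1^{4/5}\leqslant C_m\eps$. Therefore
\begin{equation}\label{close}
\|w-w_*\|_{C^m}\leqslant C_m\eps,\qquad|\omega-\oeq|\leqslant C\eps .
\end{equation}

\subsection{Measure of the Cantor set and proof of existence}

\begin{prop}\label{prop:meas}
One has $|I\setminus\cO_\infty|\leqslant Cs_0$, and \eqref{nonres} holds for almost every $a\in\cO_\infty$.
\end{prop}

\begin{proof}
\step{Extension to $I$.} Let $g_l$ be an entry of $N_l$, or a component of $\nu_l$ or of $\omega_l^\sharp=\omega_l-\bar u_l\jj$. The increment $g_{l+1}-g_l$ is holomorphic and $O(\delta_l^{9/10})$ within distance $s_{l+1}^q$ of $\cO_{l+1}$. By mollifying an indicator function, choose $\chi_l\in C^\infty(\R)$ equal to $1$ on $\cO_{l+1}$, supported within distance $s_{l+1}^q/2$ of it, and with $|\chi_l^{(r)}|\leqslant C_rs_{l+1}^{-qr}$. Cauchy's inequalities give $\|\chi_l(g_{l+1}-g_l)\|_{C^{Q+1}}\leqslant\delta_l^{4/5}$. For $l\leqslant\infty$, the real function
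\[
g_0+\sum_{l'<l}\chi_{l'}(g_{l'+1}-g_{l'})
\]
thus agrees with $g_l$ on $\cO_l$. In $C^{Q+1}(I)$, it is within $\sqrt\eps$ of its unperturbed value, which is $0$ or a component of $\oeq$. So every divisor at step $l$ extends to $I$ as an array to which Lemma \ref{lem:trans} applies.

\step{Counting.} At step $l$ there are $O(s_l^{-2d})$ conditions of type (D1), and each removes a measure $O(s_l^{q_1/Q})$. There are $O(s_l^{-2d-q_1-1})$ conditions of the other types, since $k$ and $\cA$ leave at most three choices for $\cB$. Each removes a measure $O(s_l^{q_2/Q})$. By the choice of $q_1$ and $q_2$, we get $|\cO_l\setminus\cO_{l+1}|\leqslant Cs_l$. Finally $\sum_ls_l\leqslant2s_0$ by \eqref{three}.

\step{The conditions \eqref{nonres}.} Apply Lemma \ref{lem:trans} to the extensions of $\omega^\sharp\cdot k$ for $k\neq0$, and of $\omega^\sharp\cdot k\mp1$ for $\jj\cdot k=0$. The latter correspond in \eqref{unpert} to $\cA=\{(0,\pm1)\}$ and $\cB=\cT$. Letting $\gamma\to0$, we see that each of these countably many functions vanishes only on a null set.
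\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (i) and (ii)]
Consider the irrational $a\in\cO_\infty\cap(a_0,a_1)$ for which \eqref{nonres} holds. Take a compact subset of this set, losing a measure at most $\eps$, and let $\mathscr C(\eps)$ be its perfect part. This is a Cantor set, and $|\mathscr C(\eps)|\geqslant a_1-a_0-Cs_0-\eps\to a_1-a_0$.

For $a\in\mathscr C(\eps)$, Lemma \ref{lem:scalar} and \eqref{limit} give a solution of \eqref{WB} with frequency $\omega^\sharp$ and even profile
\[
\check r_\pm=\frac{w_t}{n}\mp aw_x-\frac{\bar u}\eps .
\]
As $w_t$ has zero mean and $n=1+O(\eps)$, we have $\bar u=O(\eps^2)$. By \eqref{close}, $\omega^\sharp=\oeq+O(\eps)$ and, in every $C^m$,
\[
\check r_\pm=\sum_{i=1}^dA_i\,(\kappa_i\Omega_{j_i}\pm aj_i)\cos\theta_i+O(\eps).
\]
It remains to note that $\Omega_j\pm aj=b_j^{\mp1/2}$ and $1-b_j^2=4aj\Omega_jb_j$. With the values of $A_i$ in \eqref{star}, the sum is exactly the leading term of \eqref{profile}.
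\end{proof}

\begin{remark}
The bound $Cs_0$ tends to zero more slowly than the power of $\eps$ found in \cite[Prop. 7.2]{FR26}. The theorem does not involve a rate. To get a power, replace \eqref{scales} by $s(\delta)=\delta^{1/L}$ with $L$ large. Then \eqref{three} holds for the finitely many exponents in use, and the solutions have a finite smoothness which grows with $L$.
\end{remark}

\subsection{Linear stability}

\begin{proof}[Proof of Theorem \ref{main}, (iii)]
Fix $a\in\mathscr C(\eps)$. Constants may now depend on $m,a,\eps$. The Galilean change of Lemma \ref{lem:scalar} preserves \eqref{linWB} and the Sobolev norms, so we work with $v_\pm(\omega t-\jj x)$. By \eqref{limit}, $\cL_v=J\cK$ and $\bL G=G(D-\Lambda-N)$. The limiting divisors (D2) are invertible. Indeed, for large $l$ each of them is within $O(\delta_l^{9/10})$ of a map whose inverse has norm at most $s_l^{-q_2}$.

\step{The tangential block.} Differentiating $\cF=0$ in $\theta_i$ shows that the even function $H_i\triangleq(\partial_{\theta_i}w)\circ\Phi^{-1}$ solves $\cK H_i=0$. Let $z^i$ be the corresponding even traveling solution of $\bL z^i=0$, and $\eta^i\triangleq G^{-1}z^i$. Then $(D-\Lambda-N)\eta^i=0$. So $\eta^i$ is a constant even vector supported on $\cT$, and $N_\cT\eta^i=0$.

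Since $H_i=A_i\cos\psi_i+O(\sqrt\eps)$ in $C^1$, the entries of $\eta^i$ are $A_i/2$ at the two modes $\pm(j_i,\kappa_i)$ and $0$ elsewhere, up to $O(\sqrt\eps)$. Thus the $\eta^i$ form a basis of the even vectors of $\C^\cT$. The odd matrix $N_\cT$ kills these vectors, and it maps odd vectors to even ones. Therefore $N_\cT^2=0$, and the range of $N_\cT$ lies in the span of the $\eta^i$.

\step{Solutions of $\cL_vh=0$.} In the coordinates $(\tau,y)$, the solutions periodic in space correspond to
\[
z(\tau)=G(\nu\tau)\,e^{\ii\tau(\Lambda+N)}\eta,\qquad\eta\text{ constant}.
\]
The norm $\big(\sum\langle p_\alpha\rangle^{2m+2}|z_\alpha|^2\big)^{1/2}$ is equivalent to the $H^{m+1}\times H^m$ norm of the Cauchy data at time $\tau$. Each $\widehat{G^{\pm1}}(k)$ shifts $p_\alpha$ by $\jj\cdot k$ and has at most $2d+2$ nonzero entries in each row and column. By \eqref{decay}, the operators $G^{\pm1}(\varphi)$ are therefore uniformly bounded for this norm. The normal eigenvalues of $\Lambda+N$ are real, and $e^{\ii\tau N_\cT}=\Id+\ii\tau N_\cT$. So each solution splits in two. The normal part is a superposition of Floquet solutions with real frequencies, and its Cauchy data are bounded uniformly in $\tau$. The tangential part is a smooth function of $\psi$, plus $\tau$ times a linear combination of the $H_i$.

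By \eqref{tauy}, $\tau-\mathtt ct$ is a smooth function of $\theta$, small in $C^1$, where $\mathtt c\triangleq(c_+-c_-)/2a$. Thus $\{t=t_0\}$ and $\{\tau=\mathtt ct_0\}$ are closed spacelike curves at bounded distance from each other, with bounds on all derivatives which are uniform in $t_0$. The standard energy estimate for $\cK$ in the region between them shows that the $H^{m+1}\times H^m$ norms of the Cauchy data on the two curves are comparable, uniformly in $t_0$. We conclude that every solution of $\cL_vh=0$ can be written as
\begin{equation}\label{hdec}
h=h^\flat+t\,\xi'\cdot\partial_\theta w,\qquad|\xi'|+\sup_t\|(h^\flat,h^\flat_t)\|_{H^{m+1}\times H^m}\leqslant C\|(h,h_t)|_{t=0}\|_{H^{m+1}\times H^m}.
\end{equation}

\step{Back to the boundaries.} Let $\rho$ solve \eqref{linWB}. Put $n_1\triangleq\frac{\rho_+-\rho_-}{2a}$, $u_1\triangleq\frac{\rho_++\rho_-}2$ and $E_1\triangleq-\partial_x^{-1}n_1$. Then
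\begin{equation}\label{linEP}
\partial_tn_1+\partial_x(nu_1+un_1)=0,\qquad\partial_tu_1+\partial_x(uu_1+a^2nn_1)=-E_1,\qquad\partial_xE_1=-n_1 .
\end{equation}
Hence $\partial_tE_1=nu_1+un_1-\mathcal I$, where $\mathcal I$ is the mean in $x$ of $nu_1+un_1$. This mean is constant in time, because its derivative is the mean of $-nE_1-En_1=\partial_x(EE_1)-E_1$, which is zero.

The generator $(-tn_x,\,1-tu_x,\,-tE_x)$ of the Galilean symmetry also solves \eqref{linEP}, and it satisfies the same formula for $\partial_tE_1$ with $\mathcal I=1$. Subtracting $\mathcal I$ times this solution, we find that $h\triangleq E_1+\mathcal I\,tE_x$ solves $\cL_vh=0$, and that
\[
\rho_\pm=\frac{h_t+uh_x}{n}\mp ah_x+\mathcal I\,(1-t\,\partial_xv_\pm).
\]
Both $|\mathcal I|$ and the initial data of $h$ are bounded by $C\|\rho(0)\|_{H^m}$. The map $h\mapsto(h_t+uh_x)/n\mp ah_x$ sends $\partial_{\theta_i}w$ to $\partial_{\theta_i}\check r_\pm$, and $\partial_xv_\pm=-\eps\jj\cdot\partial_\theta\check r_\pm$. Therefore \eqref{hdec} gives \eqref{stab}, with $\xi=\xi'+\eps\mathcal I\jj$.

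Finally, let $\lambda$ be a Floquet exponent, so that \eqref{linWB} has a nonzero solution equal to $e^{\lambda t}$ times a function quasi-periodic in $t$. By \eqref{stab} this solution grows at most linearly as $t\to\pm\infty$, which forces ${\rm Re}\,\lambda=0$. The proof of Theorem \ref{main} is complete.
\end{proof}

\end{document}
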